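\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\DG}{\operatorname{DG}}
\newcommand{\E}{\mathbb E}
\numberwithin{equation}{section}
\title{Short Proofs for Fully Dynamic\\ Unconstrained Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider a nonnegative submodular function on a set of at most $N$
active elements that undergoes oblivious insertions and deletions.
Hajiaghayi recently proved that its maximum can be estimated within a
factor $\sqrt2-1-\varepsilon$ with $O(\log^2N)$ amortized oracle
queries. The same paper maintains a set of expected ratio
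$1/4+\Omega(K^{-2})$ with $\widetilde O_K(N^{1/K})$ queries, and a set
of expected ratio above $0.3177$ with $\widetilde O(\sqrt N)$ queries.

We give short, self-contained proofs of all three results. A
deterministic binary search takes the place of Poisson sampling and
randomized repair. Two inequalities about a single cohort of elements
take the place of a structure theory for nearly tight instances.
The bounds also improve slightly. The square-root ratio becomes
$8/25-\varepsilon$, and the estimator has a deterministic query bound
and never queries a deleted element.
\end{abstract}

\section{Introduction}

Let $f$ be a nonnegative submodular function given by a value oracle.
A uniformly random set attains a quarter of $\max f$ in
expectation~\cite{FMV11}. Double greedy attains half with linearly many
queries~\cite{BFNS15}, and any better constant needs exponentially
many~\cite{FMV11}.

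In the fully dynamic problem, a set $U_t$ of active elements gains or
loses one element at each step, and the benchmark at time $t$ is
\[
 \OPT_t=\max_{S\subseteq U_t}f(S).
\]
The updates are oblivious, meaning that they are chosen before the
algorithm tosses its coins. A random set is trivial to maintain, while
recomputing double greedy has linear cost per update.
Hajiaghayi~\cite{H26} showed that $1/4$ can be beaten at sublinear cost
with no knowledge of future updates. That paper has two main theorems,
one on estimating $\OPT_t$ and one on maintaining a set. We prove both
by considerably shorter arguments, and assume no result from~\cite{H26}.

\subsection{Our results}

We are given a bound $N$ on $|U_t|$. There are $n_0$ initial elements
and $T$ updates. As in~\cite{H26}, cost is measured in oracle queries.
In both theorems below, the query bound holds for every outcome of the
coins, and every queried set consists of currently active elements.

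\begin{theorem}[Value estimation]\label{thm:value}
Let $0<\varepsilon<1/10$ and $0<\delta<1/2$. One can maintain a number
$L_t$ such that, for each $t$,
\[
 \Pr\{(\sqrt2-1-\varepsilon)\OPT_t\le L_t\le\OPT_t\}\ge1-\delta,
\]
at a total cost of
$O\bigl(1+(n_0+T)\,\varepsilon^{-3}\log\frac2\delta
\log\frac{N+1}\varepsilon\log(N+1)\bigr)$ queries.
\end{theorem}

\begin{theorem}[Maintained solutions]\label{thm:sets}
A stored set $S_t\subseteq U_t$ can be maintained with either of the
following guarantees, valid for each $t$.
\begin{enumerate}
\item[(a)] For any integer $K\ge2$,
\[
 \E f(S_t)\ge\Bigl(\frac14+\frac1{512K^2}\Bigr)\OPT_t,
\]
with $O\bigl(1+(n_0K^2+TK^3N^{1/K})\log^2((N+1)K)\bigr)$ queries in total.
\item[(b)] For any $0<\varepsilon<1/10$,
\[
 \E f(S_t)\ge\Bigl(\frac8{25}-\varepsilon\Bigr)\OPT_t,
\]
with $O\bigl(1+(n_0+T\sqrt N)\,\varepsilon^{-5}
\log^2\frac{N+1}\varepsilon\bigr)$ queries in total.
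\end{enumerate}
\end{theorem}

These imply Theorems~1.1 and~1.2 of~\cite{H26}; see
Table~\ref{tab:compare}. The square-root statement there treats
$\varepsilon$ as fixed. Its proof gives a factor $\varepsilon^{-1}$
where ours gives $\varepsilon^{-5}$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
 & \cite{H26} & This paper\\
\midrule
Query bound of the estimator & in expectation & always\\
Estimator queries deleted elements & yes & no\\
Ratio with $\widetilde O_\varepsilon(\sqrt N)$ queries
 & $0.31772\ldots-\varepsilon$ & $0.32-\varepsilon$\\
Advantage over $1/4$ at exponent $1/K$ & $1/(24000K^2)$ & $1/(512K^2)$\\
Logarithmic factor at exponent $1/K$ & $\log^4$ & $\log^2$\\
\bottomrule
\end{tabular}
\caption{Improvements that come with the shorter proofs.}
\label{tab:compare}
\end{table}

\subsection{Our approach and techniques}

\paragraph{Value estimation.}
The estimator of~\cite{H26} follows the marginals along a random order,
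which move both up and down. It therefore transports Poisson samples
between snapshots on a randomized schedule. We list a random sample in
\emph{arrival} order instead. Marginals along this list can only rise,
and a deterministic binary search tracks all of them in $\ell_1$ norm.
They dominate the random-order marginals that matter, so ordinary
importance sampling completes the proof.

\paragraph{Square-root updates.}
As in~\cite{H26}, the active set is split into a core, which only
shrinks, and a small buffer. We show that a double-greedy solution on
the core needs to be recomputed only logarithmically often, provided
that a small random set is added to it. This gives a better core
solution than the one in~\cite{H26}. The optimized combination of three
candidates used there then reduces to a few lines about two candidates.

\paragraph{The general tradeoff.}
Here the active set is split into $K$ cohorts. The proof in~\cite{H26}
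combines solutions from all of them at once. This requires conditional
midpoint gaps, shifted pairs of forward and reverse chains, and a
quadratic approximation of $f$. We look only at one cohort that carries
a $1/K$ share of the optimum, and treat everything else as a single
block. Three candidate sets and one auxiliary value of $f$ then suffice.

\subsection{Related work}

Dynamic submodular maximization began with the cardinality-constrained
problem~\cite{LMNTZ20,Mon20}. For the unconstrained problem, Banihashem
et al.~\cite{BBG26} beat $1/4$ when there are no deletions or when
deletions are known in advance. The scheme of extending a core solution
into a buffer is credited to them in~\cite{H26}. The only earlier proofs
of the results above that we know are those of~\cite{H26}.

Several of our ingredients are borrowed. Lemma~\ref{lem:chain} goes back
to Edmonds~\cite{Edm70}, and Lemma~\ref{lem:sample} is from~\cite{FMV11}.
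Keeping the positive marginals of a random order is an algorithm of
Iyer, Jegelka, and Bilmes~\cite{IJB13}. The constant $\sqrt2-1$ is due
to~\cite{H26}, and Lemmas~\ref{lem:force} and~\ref{lem:alpha} condense
the argument given there. Also from~\cite{H26} are windows of singleton
values, stored lower bounds on marginals, and searching by telescoping
sums. The cohorts are an instance of the method of Bentley and
Saxe~\cite{BS80}. Lemma~\ref{lem:dg} is due to Mualem and
Feldman~\cite{MF22}, building on~\cite{BFNS14,Qi22}; see
also~\cite{BF24}. The differential inequality in Lemma~\ref{lem:prune}
is modeled on measured continuous greedy~\cite{FNS11}. Small random
samples are used to control marginals in parallel double
greedy~\cite{CFK19,ENV18}, and randomization is a standard defense
against oblivious deletions~\cite{KZK17,LMNTZ20}.

\paragraph{Organization.}
Section~\ref{sec:value} sets up the common tools and proves
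Theorem~\ref{thm:value}. Sections~\ref{sec:sqrt} and~\ref{sec:general}
prove parts (b) and (a) of Theorem~\ref{thm:sets}, respectively.

\section{Fully dynamic value estimation}\label{sec:value}

\subsection{Model and preliminaries}

We allow $f(\varnothing)>0$, and a deleted element may be inserted again.
Write $\OPT(C)=\max_{S\subseteq C}f(S)$ and
$f(i\mid A)=f(A\cup\{i\})-f(A)$. Put $x^\pm=\max\{\pm x,0\}$. For a
vector $w$, let $w(S)=\sum_{i\in S}w_i$ and
$w^\pm(S)=\sum_{i\in S}w_i^\pm$. Since $f$ is nonnegative and
submodular, $f(A)+f(B)$ is at least each of $f(A\cup B)$ and
$f(A\cap B)$. We use this without comment.

Whenever an element becomes active, it draws an independent uniform
\emph{priority} in $[0,1]$. We write $C(p)$ for the elements of $C$ with
priority at most $p$. The \emph{chain vector} $w$ of an ordered list $J$
has entries $w_i=f(i\mid\text{predecessors of $i$ in $J$})$.

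\begin{lemma}[Chains]\label{lem:chain}
For $S\subseteq J$ we have $f(S)\ge f(\varnothing)+w(S)$, with equality
if $S$ is a prefix. Moreover,
\[
 f(\varnothing)+w^+(J)\le\OPT(J),\qquad w^-(J)\le\OPT(J).
\]
Appending to $J$ changes no existing entry of $w$, and deleting from $J$
lowers no remaining entry.
\end{lemma}
\begin{proof}
Add the elements of $S$ in list order and use diminishing returns.
The choice $S=\{i:w_i>0\}$ bounds $w^+(J)$, and
$w^-(J)=f(\varnothing)+w^+(J)-f(J)$. The last claim is diminishing
returns again.
\end{proof}

\begin{lemma}[Sampling]\label{lem:sample}
For disjoint sets $P,A,B$ and $q=1-p$,
\begin{align*}
 \E f(P\cup A(p))&\ge qf(P)+pf(P\cup A),\\
 \E f(P\cup A(p)\cup B(p))&\ge q^2f(P)+pqf(P\cup A)+pqf(P\cup B)
   +p^2f(P\cup A\cup B).
\end{align*}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:chain} to $S\mapsto f(P\cup S)$, with a fixed order
on $A$, and take expectations. Using the result twice gives the second
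line.
\end{proof}

Each algorithm has an accuracy parameter $0<\xi\le1/10$, chosen at the
end of its analysis. Put $\Delta=N^3/\xi^2$. Call an instance
\emph{bounded} if $f(\{i\})\ge1$ for every active element $i$ and
$f(S)\le\Delta$ for every set $S$ of active elements.

\begin{lemma}[Windows]\label{lem:window}
With $O(1+n_0+T)$ queries, one can deterministically assign every
element to at most two subinstances, called windows, each of which is
bounded after rescaling $f$. At every time, either $\varnothing$ is
known to be optimal or a known window has optimum at least
$(1-\xi)\OPT_t$.
\end{lemma}
\begin{proof}
Ignore elements with $f(\{i\})\le f(\varnothing)$, as they have no
positive marginal. If all active elements are ignored, $\varnothing$ is
optimal. Let $B=N/\xi$, and give any other element the level
$k\in\mathbb Z$ with $B^k\le f(\{i\})<B^{k+1}$. Window $k$ consists of
levels $k-1$ and $k$. After division by $B^{k-1}$, its singleton values
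lie in $[1,B^2)$ and exceed $f(\varnothing)$. By subadditivity, all its
values are at most $NB^2=\Delta$.

Let $k$ be the highest occupied level. Every marginal of an element
outside window $k$ is below $B^{k-1}$. Restricting an optimal set to
this window therefore loses at most $NB^{k-1}=\xi B^k\le\xi\OPT_t$.
\end{proof}

We run a separate copy of the algorithm on each window, starting when
its first element appears. The answer is the latest one given by the
designated window. This at most doubles $n_0$ and $T$, and loses a
factor $1-\xi$. \emph{From now on all instances are bounded.}

\subsection{The random-chain inequality}\label{sec:random}

For a fixed set $C$, define
\[
 H(p)=\E f(C(p)),\qquad
 G_\pm(p)=\sum_{i\in C}\E\bigl[f(i\mid C(p)\setminus\{i\})^\pm\bigr],
 \qquad Q(p)=f(\varnothing)+\int_0^pG_+.
\]
Differentiating the polynomial $H$ gives $H'=G_+-G_-$. Let $w$ be the
chain vector of $C(p)$ listed by increasing priority. Conditioning on
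the priority of each element shows that
\begin{equation}\label{eq:Q}
 Q(p)=f(\varnothing)+\E\,w^+(C(p)),\qquad\text{so}\qquad
 H(p)\le Q(p)\le\OPT(C)
\end{equation}
by Lemma~\ref{lem:chain}.

\begin{lemma}[Marginal mass]\label{lem:force}
For $X\subseteq C$ and $0<p<1$,
\[
 G_+(p)\ge f(X)+\frac{pf(C)-H(p)}{1-p},\qquad
 G_-(p)\ge f(X)-\frac{H(p)}p.
\]
\end{lemma}
\begin{proof}
For $R=C(p)$, submodularity gives
\[
 \sum_{i\in C\setminus R}f(i\mid R)^+\ge f(R\cup X)-f(R),\qquad
 \sum_{i\in R}f(i\mid R\setminus\{i\})^-\ge f(R\cap X)-f(R).
\]
The event $i\in R$ is independent of $R\setminus\{i\}$, so the left
sides have means $(1-p)G_+(p)$ and $pG_-(p)$. By Lemma~\ref{lem:sample},
$\E f(R\cup X)\ge(1-p)f(X)+pf(C)$ and $\E f(R\cap X)\ge pf(X)$.
\end{proof}

Put $a=1-1/\sqrt2$ and $\alpha=1-2a=\sqrt2-1$. Note that
$\alpha/a=\sqrt2$.

\begin{lemma}[Random-chain inequality]\label{lem:alpha}
$\displaystyle\alpha\OPT(C)\le H(a)+\int_a^{1-a}G_+\le\OPT(C)$.
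\end{lemma}
\begin{proof}
By \eqref{eq:Q}, the middle expression is at most $Q(1-a)\le\OPT(C)$.
For the lower bound, let
\[
 \varphi(p)=\frac{1-2(1-p)^2}{4p(1-p)},\qquad\text{so that}\qquad
 1-\varphi(p)=\frac{1-2p^2}{4p(1-p)}.
\]
Then $0\le\varphi\le1$ on $[a,1-a]$, with $\varphi(a)=0$ and
$\varphi(1-a)=1$. From $(p(1-p)\varphi)'=1-p$ we get
$\varphi'=\varphi/(1-p)+(1-\varphi)/p$. Lemma~\ref{lem:force}, with $X$
optimal, now yields
\[
 G_+=\varphi G_++(1-\varphi)(G_-+H')
 \ge\OPT(C)-\varphi'H+(1-\varphi)H'
 =\OPT(C)+\bigl((1-\varphi)H\bigr)'.
\]
Integrate over $[a,1-a]$.
\end{proof}

\subsection{Dynamic maintenance}

\begin{lemma}[Tracking a chain]\label{lem:track}
Let $J$ be a list of active elements that starts empty and changes by
appends and deletions, and let $w$ be its chain vector. A deterministic
algorithm maintains a vector $b\le w$ with $\|w-b\|_1\le\xi\OPT(J)$.
Its total cost is $O(\xi^{-1}\log(N/\xi)\log(N+1))$ queries per
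appended element.
\end{lemma}
\begin{proof}
Set $b_i=w_i$ when $i$ is appended. Let $\sigma=\xi/4$ and
\[
 e_i=w_i-b_i-\sigma\bigl(|b_i|+1/N\bigr).
\]
The sum of $w$ over an interval of $J$ is the difference of two prefix
values, so two queries give the sum of $e$ over any interval. After
each update, repeat the following while $e(J)>0$. Bisect $J$, always
keeping a half with positive sum, until one element $i$ remains. Then
$e_i>0$, and we \emph{reset} $b_i$ to $w_i$. A reset costs
$O(\log(N+1))$ queries.

Entries of $w$ never fall, so $b\le w$ throughout. Suppose the loop has
ended and $J\ne\varnothing$. Then $\OPT(J)\ge1$ and
$\|w\|_1\le2\OPT(J)$, so
\[
 \|w-b\|_1\le\sigma(\|b\|_1+1)\le\sigma\bigl(\|w-b\|_1+3\OPT(J)\bigr).
\]
Since $3\sigma/(1-\sigma)\le\xi$, the error bound follows.

A reset raises $b_i$ by more than $\sigma(|b_i|+1/N)$. While $b_i$ stays
negative, this multiplies $|b_i|+1/N$ by at most $1-\sigma$. Once
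$b_i\ge0$, it multiplies that quantity by at least $1+\sigma$. The
quantity always lies in $[1/N,\Delta+1]$, so $i$ is reset
$O(\xi^{-1}\log(N/\xi))$ times. All other work is $O(1)$ queries per
update, and we charge each deletion to the matching append.
\end{proof}

\subsection{Reporting and the choice of parameters}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Let $U$ be the active set and $M=\OPT(U)$. List $J=U(a)$ in order of
arrival and track it by Lemma~\ref{lem:track}. For $i\in J$ and
$p\ge a$, put $g_i(p)=f(i\mid U(p)\setminus\{i\})^+$. The set $U(p)$
contains all predecessors of $i$ in $J$, so
\begin{equation}\label{eq:dominate}
 g_i(p)\le w_i^+\le b_i^++(w_i-b_i).
\end{equation}

At initialization and after each update, draw $p$ uniformly from
$[a,1-a]$. Independently draw $i\in J$ with probability proportional to
$b_i^+$. With three queries, compute
\[
 Y=f(J)+\sqrt2\;b^+(J)\,\min\{1,g_i(p)/b_i\},
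\]
where the second term is zero if $b^+(J)=0$. We have $0\le Y\le3M$,
since $b^+(J)\le w^+(J)\le M$. Given the priorities, the mean of $Y$ is
\[
 f(J)+\frac1a\int_a^{1-a}\sum_{i\in J}\min\{b_i^+,g_i(p)\}\,dp.
\]
By \eqref{eq:dominate}, replacing each minimum by $g_i(p)$ increases
this by an amount between $0$ and $\sqrt2\,\xi M$. Use the notation of
Section~\ref{sec:random} with $C=U$. Then $\E f(J)=H(a)$. Also
$\E\sum_{i\in J}g_i(p)=aG_+(p)$, because the event $i\in J$ is
independent of $U(p)\setminus\{i\}$. Lemma~\ref{lem:alpha} gives
\[
 (\alpha-\sqrt2\,\xi)M\le\E Y\le M.
\]

Run $\nu=\lceil5\xi^{-2}\ln(2/\delta)\rceil$ independent copies, each
with its own priorities, and let $\bar Y$ be their average. By
Hoeffding's inequality~\cite{Hoe63}, $|\bar Y-\E Y|\le\xi M$ except with
probability $2e^{-2\nu\xi^2/9}\le\delta$. On this event, the report
$\bar Y/(1+\xi)$ lies in $[(\alpha-3\xi)M,M]$. The windows lower the
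ratio to no less than $\alpha-4\xi$, so we take $\xi=\varepsilon/4$.
The cost is $O(\nu)$ times that in Lemma~\ref{lem:track}, for each
initial element and each update.
\end{proof}

\section{Maintaining solutions with square-root updates}\label{sec:sqrt}

\subsection{Double greedy between two sets}

For $A\subseteq B$, randomized double greedy~\cite{BFNS15} processes
each $i\in B\setminus A$ in turn, changing $A$ and $B$ as it goes. It
computes $g=f(i\mid A)$ and $h=-f(i\mid B\setminus\{i\})$, which satisfy
$g+h\ge0$. If $h\le0$, it adds $i$ to $A$. If $g\le0<h$, it removes $i$
from $B$. Otherwise it adds $i$ to $A$ with probability $g/(g+h)$, and
removes $i$ from $B$ with the remaining probability. Let $\DG(A,B)$
denote the final set $A=B$. It costs $O(|B\setminus A|+1)$ queries.

\begin{lemma}[Endpoint weights]\label{lem:dg}
If $A\subseteq P\subseteq B$ and $u,v\ge0$ satisfy $u+v=1$, then
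\[
 \E f(\DG(A,B))\ge u^2f(A)+2uvf(P)+v^2f(B).
\]
\end{lemma}
\begin{proof}
Apply each addition and removal to $P$ as well, so that
$A\subseteq P\subseteq B$ persists. The right side then ends at the
value of the output. We check that it never falls in expectation.
Adding $i$ matters to $P$ only if $i\notin P$, and then lowers $f(P)$ by
at most $h$. Removing $i$ matters only if $i\in P$, and then lowers
$f(P)$ by at most $g$. Hence none of the three values falls in a
deterministic step. In a random step, the expected change is at least
\[
 \frac{u^2g^2-2uv\,gh+v^2h^2}{g+h}\ge0.\qedhere
\]
\end{proof}

\subsection{Double greedy under deletions}

\begin{lemma}[Decremental core]\label{lem:core}
Let $C_0\supset C_1\supset\cdots$ be an oblivious sequence of single
deletions, with $|C_0|=m\ge1$. With $O(m\xi^{-5}\log^2(N/\xi))$ queries
in the worst case, all on subsets of the current set, one can maintain
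$S_t\subseteq C_t$ such that
\[
 \E f(S_t)\ge\bigl(\tfrac{12}{25}-5\xi\bigr)\OPT(C_t)+\tfrac9{25}f(C_t).
\]
\end{lemma}
\begin{proof}
Write $M_t=\OPT(C_t)$, a nonincreasing sequence, and set
\[
 \ell=\lceil1/\xi\rceil,\qquad
 \Lambda=\bigl\lceil6\xi^{-2}(\ell^2+1)(1+\log_2\Delta)\bigr\rceil.
\]
Give the elements of $C_0$ independent uniform colors from
$\{1,\dots,\ell\}$, and let $R_k$ be the class of color $k$.

\emph{Algorithm.} We work in phases. At the start of a phase, at time
$s$, let $P$ be the best of $\lceil\xi^{-1}\ln(\Lambda/\xi)\rceil$
independent runs of $\DG(\varnothing,C_s)$. Choose the color $k$ that
maximizes $f((P\cup R_k)\cap C_s)$. During the phase, output
$S_t=(P\cup R_k)\cap C_t$ and monitor
\[
 \psi_t=f(S_t)-\tfrac9{25}f(C_t).
\]
As soon as $\psi_t<\psi_s-\xi f(P)$, end the phase and start a new one
at time $t$, before answering. If $\Lambda$ phases have ended, give up
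and output $\varnothing$ from then on. Since
$\Lambda=O(\xi^{-4}\log(N/\xi))$, the query bound holds.

\emph{Quality.} Call a phase \emph{good} if
$f(P)\ge(\frac{12}{25}-\xi)M_s+\frac9{25}f(C_s)$. By Lemma~\ref{lem:dg}
with $(u,v)=(\frac25,\frac35)$, the mean value of one run exceeds this
threshold by at least $\xi M_s$. No run has value above $M_s$, so each
meets the threshold with probability at least $\xi$. Given the past, a
phase thus fails to be good with probability at most $\xi/\Lambda$. All
phases are good except with probability $\xi$.

By submodularity, the gains from adding each of the $\ell$ classes
$R_k\cap C_s$ to $P$ sum to at least $f(C_s)-f(P)\ge-M_s$. Hence
$f(S_s)\ge f(P)-\xi M_s$. Every output of a good phase therefore has
\begin{equation}\label{eq:psi}
 \psi_t\ge\bigl(\tfrac{12}{25}-3\xi\bigr)M_s
 \ge\bigl(\tfrac{12}{25}-3\xi\bigr)M_t.
\end{equation}

\emph{Number of phases.} For the analysis, continue the deletions until
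$C_m=\varnothing$. Let $i_t$ be the element deleted at time $t$, and put
\[
 c_t=f(i_t\mid C_t)^-+\sum_{k=1}^\ell f(i_t\mid R_k\cap C_t)^+.
\]
The current solution contains the survivors of some color class. By
diminishing returns, deleting $i_t$ lowers $\psi$ by at most $c_t$.

Fix any $s$, and list $C_s$ in reverse order of deletion. Its chain
entries are the numbers $f(i_t\mid C_t)$ with $t>s$. The chain entries
of the sublist of color $k$ are the numbers $f(i_t\mid R_k\cap C_t)$
with $t>s$ and $i_t\in R_k$. Lemma~\ref{lem:chain} gives
\[
 \sum_{t>s}f(i_t\mid C_t)^-\le M_s,\qquad
 \sum_{t>s:\ i_t\in R_k}f(i_t\mid R_k\cap C_t)^+\le M_s.
\]
The event $i_t\in R_k$ has probability $1/\ell$ and is independent of
$R_k\cap C_t$. It follows that $\E\sum_{t>s}c_t\le(\ell^2+1)M_s$.
Now split the times $1\le t\le m$ into intervals on which
$\lfloor\log_2M_{t-1}\rfloor$ is constant. There are at most
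$1+\log_2\Delta$ of them, because $1\le M_{t-1}\le\Delta$. Applying the
last bound at the start of each interval yields
\[
 \E\sum_{t=1}^m\frac{c_t}{M_{t-1}}\le2(\ell^2+1)(1+\log_2\Delta)
 \le\frac{\xi^2\Lambda}3.
\]
A good phase has $f(P)\ge M_s/3$, so if it ends, it contributes at least
$\xi/3$ to this sum. By Markov's inequality, the probability that
$\Lambda$ good phases end is at most $\xi$.

Thus \eqref{eq:psi} holds with probability at least $1-2\xi$. The lower
bound that it gives on $f(S_t)$ is at most $M_t$, and $f(S_t)\ge0$
always. So failure costs at most $2\xi M_t$ in expectation.
\end{proof}

\subsection{Cohorts}

\begin{lemma}[Cohort schedule]\label{lem:cohort}
Let $K\ge2$ and $r=\lceil N^{1/K}\rceil$. Without queries or randomness,
one can maintain a partition of the active set into $K$ possibly empty
cohorts, the $j$th of size at most $r^j$. A cohort sees only deletions
between its creation and its dissolution. The initial sizes of all
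cohorts ever created sum to at most $n_0+KrT$.
\end{lemma}
\begin{proof}
The initial elements form the cohort in slot $K$. To insert $i$, find
the least $j$ such that slots $1,\dots,j$ together hold fewer than $r^j$
elements. It exists because $N\le r^K$. Dissolve these cohorts, and put
their union and $i$ into slot $j$. The new cohort has size at most
$r^j$. By minimality of $j$, at least $r^{j-1}$ of its elements,
counting $i$, are new to slot $j$. Charge $r$ to each of them. Elements
only move up, so each insertion is charged at most $K$ times. The
initial elements are never charged.
\end{proof}

\subsection{A core and an insertion buffer}

\begin{proof}[Proof of Theorem~\ref{thm:sets}(b)]
Apply Lemma~\ref{lem:cohort} with $K=2$. Let $D$ be the first cohort, so
$|D|\le\lceil\sqrt N\rceil$, and let $C$ be the second. Maintain
$S\subseteq C$ by Lemma~\ref{lem:core}, restarting it for each new
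cohort $C$. At initialization and after each update, output the better
of
\[
 S'=\DG(S,S\cup D),\qquad S''=\DG(\varnothing,D).
\]
This takes $O(\sqrt N)$ queries each time. The cores have total initial
size $O(n_0+T\sqrt N)$.

Let $O$ be optimal, $M=f(O)$, $X=O\cap C$ and $Y=O\cap D$. Diminishing
returns gives $f(S\cup P)\ge f(S)+f(C\cup P)-f(C)$ for $P\subseteq D$.
Use Lemma~\ref{lem:dg} with $(u,v)=(\frac45,\frac15)$, then this
inequality, and then Lemma~\ref{lem:core}:
\begin{align*}
 25\,\E f(S')&\ge\E\bigl[16f(S)+8f(S\cup Y)+f(S\cup D)\bigr]\\
 &\ge25\,\E f(S)-9f(C)+8f(C\cup Y)\\
 &\ge12f(X)+8f(C\cup Y)-125\xi M.
\end{align*}
With $(u,v)=(\frac15,\frac45)$, Lemma~\ref{lem:dg} gives
$25\,\E f(S'')\ge8f(Y)+16f(D)$. Since $f(C\cup Y)+f(D)\ge f(Y)$,
\[
 50\,\E f(S')+25\,\E f(S'')\ge24\bigl(f(X)+f(Y)\bigr)-250\xi M
 \ge(24-250\xi)M.
\]
The better set therefore has expected value at least
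$(\frac8{25}-4\xi)M$. The windows lose at most a further $\xi$ in the
ratio. Take $\xi=\varepsilon/5$.
\end{proof}

\section{The general approximation-update tradeoff}\label{sec:general}

\subsection{Three candidates for each cohort}

Maintain the $K$ cohorts of Lemma~\ref{lem:cohort}, and put
\[
 \theta=\frac1{4K},\qquad p=\frac12-\theta,\qquad q=\frac12+\theta.
\]
When a cohort $C$ is created, list $C(1/2)$ by increasing priority and
track it by Lemma~\ref{lem:track}. Let $S_C=\{i:b_i>0\}$. With $U$ the
active set and $D=U\setminus C$, the cohort proposes the three sets
\[
 S_C\cup D(1/2),\qquad C\cup D(p),\qquad D(q).
\]
At initialization and after each update, evaluate all $3K$ proposals and
output the best.

Fix a time, and let $\mu$ be the expected value of the output. Let $O$
be optimal and $M=f(O)$. By subadditivity, some cohort $C$ has
$f(O\cap C)\ge M/K$. Cohorts do not depend on the priorities, so we may
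fix this $C$. Put
\[
 X=O\cap C,\quad Z=C\setminus O,\quad Y=O\cap D,\quad W=D\setminus O,
 \qquad g=f(X\cup W).
\]
We will use
\begin{equation}\label{eq:basic}
 f(X)+f(Y)\ge M,\qquad f(C)+g\ge f(X),\qquad f(C\cup Y)+f(D\cup X)\ge M.
\end{equation}
The first of these comes from a union, and the other two from
intersections.

For intuition, let $f$ be a directed cut whose arcs all run from $O$ to
its complement. Then $g$ is the weight of the arcs inside $C$. If $g$ is
large, pruning the half-sample of $C$ gains value. If $g$ is small, arcs
of weight about $M/K$ leave $C$, and it pays to push $C$ and $D$ in
opposite directions. The next two lemmas prove this for every $f$.

\subsection{Two lower bounds}

\begin{lemma}[Pruning]\label{lem:prune}
$16(\mu+\xi M)\ge4M+g/3$.
\end{lemma}
\begin{proof}
Define $H,G_+,Q$ on $C$ as in Section~\ref{sec:random}. By
Lemmas~\ref{lem:chain} and~\ref{lem:track},
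\[
 f(S_C)\ge f(\varnothing)+b^+(C(1/2))
 \ge f(\varnothing)+w^+(C(1/2))-\xi M,
\]
so $\E f(S_C)\ge Q(1/2)-\xi M$ by \eqref{eq:Q}. Since
$S_C\subseteq C(1/2)$, diminishing returns gives
\[
 f(S_C\cup D(1/2))\ge f(S_C)+f(U(1/2))-f(C(1/2)).
\]
Take expectations and use $Q\ge H$:
\begin{equation}\label{eq:gain}
 \mu+\xi M\ge\E f(U(1/2))+Q(1/2)-H(1/2)
 \ge\E f(U(1/2))+\frac{Q(1/2)-H(1/2)}4.
\end{equation}

Next apply Lemma~\ref{lem:sample} to $D=Y\cup W$, and then to
$C=X\cup Z$, discarding some nonnegative terms:
\begin{align*}
 16\,\E f(U(1/2))
 &\ge4H(1/2)+4\sum_{P=Y,W,D}\E f(P\cup C(1/2))\\
 &\ge4H(1/2)+\bigl[f(Y)+M+f(Y\cup Z)+f(C\cup Y)\bigr]+g
     +\bigl[f(D)+f(D\cup X)\bigr]\\
 &\ge4H(1/2)+2M+2f(Y)+g.
\end{align*}
The last step uses $f(Y\cup Z)+f(D)\ge f(Y)$ and \eqref{eq:basic}.
Together with \eqref{eq:gain}, this gives
\begin{equation}\label{eq:sixteen}
 16(\mu+\xi M)\ge4Q(1/2)+2M+2f(Y)+g.
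\end{equation}

It remains to bound $Q(1/2)$. From $Q'=G_+$, $Q\ge H$ and
Lemma~\ref{lem:force},
\[
 \frac{d}{dx}\,\frac{Q(x)}{1-x}\ge\frac{f(X)}{1-x}+\frac{xf(C)}{(1-x)^2}.
\]
Integrating over $[0,1/2]$ gives
$2Q(1/2)\ge(\ln2)f(X)+(1-\ln2)f(C)$. Since $f(C)\ge f(X)-g$ and
$1-\ln2<1/3$, we get $4Q(1/2)\ge2f(X)-2g/3$. Substitute this into
\eqref{eq:sixteen} and use $f(X)+f(Y)\ge M$.
\end{proof}

\begin{lemma}[Tilting]\label{lem:tilt}
$16\mu\ge(4+K^{-2})M-5g$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sample} to the second and third proposals, with
$D=Y\cup W$, and discard nonnegative terms:
\begin{align*}
 2\mu&\ge\bigl[q^2f(C)+pqf(C\cup Y)\bigr]+\bigl[pqf(Y)+q^2f(D)\bigr]\\
 &\ge pq\bigl[f(C)+f(Y)\bigr]+pq\bigl[f(C\cup Y)+f(D)\bigr]+(q^2-pq)f(C).
\end{align*}
Both brackets in the last line are at least $M-g$. This follows from
\eqref{eq:basic}, using $f(D)+g\ge f(D\cup X)$ for the second one.
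Moreover, $2pq=\frac12-2\theta^2$, $q^2-pq\ge\theta$, and
$f(C)\ge M/K-g$. Hence
\[
 2\mu\ge\Bigl(\frac12-2\theta^2+\frac\theta K\Bigr)M
       -\Bigl(\frac12+\theta\Bigr)g
 \ge\Bigl(\frac12+\frac1{8K^2}\Bigr)M-\frac58g.\qedhere
\]
\end{proof}

\subsection{Approximation and parameter choices}

\begin{proof}[Proof of Theorem~\ref{thm:sets}(a)]
Add $15$ times Lemma~\ref{lem:prune} to Lemma~\ref{lem:tilt}. The terms
in $g$ cancel, leaving
\[
 256\mu\ge(64+K^{-2}-240\xi)M.
\]
With $\xi=1/(1024K^2)$, this gives $\mu\ge(\frac14+3\xi)M$. After the
loss from the windows, the ratio is
\[
 \Bigl(\frac14+3\xi\Bigr)(1-\xi)\ge\frac14+2\xi=\frac14+\frac1{512K^2}.
\]
By Lemma~\ref{lem:cohort}, at most $n_0+2KN^{1/K}T$ elements are
appended to the tracked lists. By Lemma~\ref{lem:track}, each costs
$O(K^2\log^2((N+1)K))$ queries. Evaluating the proposals adds $3K$
queries per update, and $3K$ more at initialization if $n_0\ge1$.
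\end{proof}

\begingroup
\small
\begin{thebibliography}{99}

\bibitem{BBG26}
K.~Banihashem, S.~Goudarzi, M.~Hajiaghayi, P.~Jabbarzade, and
M.~Monemizadeh. When streaming fails: Dynamic algorithms for
unconstrained submodular maximization. In \emph{NeurIPS}, 2026.

\bibitem{BS80}
J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I:
Static-to-dynamic transformation. \emph{J. Algorithms}, 1(4):301--358,
1980.

\bibitem{BF24}
N.~Buchbinder and M.~Feldman. Constrained submodular maximization via
new bounds for DR-submodular functions. In \emph{STOC}, 2024.
arXiv:2311.01129.

\bibitem{BFNS14}
N.~Buchbinder, M.~Feldman, J.~Naor, and R.~Schwartz. Submodular
maximization with cardinality constraints. In \emph{SODA}, 2014.

\bibitem{BFNS15}
N.~Buchbinder, M.~Feldman, J.~Naor, and R.~Schwartz. A tight linear time
$(1/2)$-approximation for unconstrained submodular maximization.
\emph{SIAM J. Comput.}, 44(5):1384--1402, 2015.

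\bibitem{CFK19}
L.~Chen, M.~Feldman, and A.~Karbasi. Unconstrained submodular
maximization with constant adaptive complexity. In \emph{STOC}, 2019.
arXiv:1811.06603.

\bibitem{Edm70}
J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In
\emph{Combinatorial Structures and Their Applications}, pages 69--87.
Gordon and Breach, 1970.

\bibitem{ENV18}
A.~Ene, H.~L. Nguyen, and A.~Vladu. A parallel double greedy algorithm
for submodular maximization. arXiv:1812.01591, 2018.

\bibitem{FMV11}
U.~Feige, V.~S. Mirrokni, and J.~Vondr\'ak. Maximizing non-monotone
submodular functions. \emph{SIAM J. Comput.}, 40(4):1133--1153, 2011.

\bibitem{FNS11}
M.~Feldman, J.~Naor, and R.~Schwartz. A unified continuous greedy
algorithm for submodular maximization. In \emph{FOCS}, 2011.

\bibitem{H26}
M.~T. Hajiaghayi. Fully dynamic unconstrained submodular maximization.
arXiv:2610.38865, 2026.

\bibitem{Hoe63}
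W.~Hoeffding. Probability inequalities for sums of bounded random
variables. \emph{J. Amer. Statist. Assoc.}, 58(301):13--30, 1963.

\bibitem{IJB13}
R.~Iyer, S.~Jegelka, and J.~Bilmes. Fast semidifferential-based
submodular function optimization. In \emph{ICML}, 2013.

\bibitem{KZK17}
E.~Kazemi, M.~Zadimoghaddam, and A.~Karbasi. Deletion-robust submodular
maximization at scale. arXiv:1711.07112, 2017.

\bibitem{LMNTZ20}
S.~Lattanzi, S.~Mitrovi\'c, A.~Norouzi-Fard, J.~Tarnawski, and
M.~Zadimoghaddam. Fully dynamic algorithm for constrained submodular
optimization. In \emph{NeurIPS}, 2020.

\bibitem{Mon20}
M.~Monemizadeh. Dynamic submodular maximization. In \emph{NeurIPS}, 2020.

\bibitem{MF22}
L.~Mualem and M.~Feldman. Using partial monotonicity in submodular
maximization. In \emph{NeurIPS}, 2022. arXiv:2202.03051.

\bibitem{Qi22}
B.~Qi. On maximizing sums of non-monotone submodular and linear
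functions. arXiv:2205.15874, 2022.

\end{thebibliography}
\endgroup
\end{document}
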